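# The Exact Rate at which Revealed Preference Loses Empirical Content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawford and Tian (2026) show that, with a fixed number of observations and under two conditions on prices, the Selten Area of GARP tends to one exponentially fast in the number of goods $K$. We find the exact exponent and remove both conditions. The exponent depends on only two budgets at a time. More generally, for any prices and any number of observations, the share of behaviour that violates GARP is within a polynomial in $K$ of the share that violates WARP. An example shows that a factor of nearly $K$ is unavoidable. For independent random prices we obtain the limiting Area and the critical number of observations.

## 1. Introduction

Passing a revealed preference test is informative only if arbitrary behaviour would have failed it. The Area of Selten (1991), applied to demand by Beatty and Crawford (2011), is the share of feasible choices that pass. Its complement is the power against uniformly random budget shares (Bronars, 1987).

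Crawford and Tian (2026) prove that the Area $A$ of the Generalised Axiom of Revealed Preference (GARP) satisfies $1-A\le C_Te^{-c_1K}$ with $K$ goods and $T$ observations. They assume that price ratios are bounded and that price dispersion persists along every cycle. Their prefactor $C_T$ grows factorially. A second bound of theirs has prefactor $T(T-1)$, but its exponent deteriorates with $T$.

This paper gives upper and lower bounds with the same exponent, for arbitrary prices. It then compares GARP with the Weak Axiom (WARP), which excludes only cycles of length two. However large $T$ is, the two axioms reject the same share of behaviour up to a polynomial in $K$.

The comparison complements Rose (1958), who shows that transitivity adds no restriction with two goods, and Cherchye, Demuynck and De Rock (2018), who characterise the prices at which it adds none. We bound how much it can add at any prices. Several tools are borrowed. The Laplace transform bound for an edge is from Crawford and Tian, and the matching lower bound uses tilting as in Bahadur and Ranga Rao (1960). Our overlap estimates follow the $L^2$ method of Córdoba (1977). The trace bound used for random prices comes from database alignment and planted matching (Cullina, Mittal and Kiyavash, 2018; Kunisky and Niles-Weed, 2022), where two-cycles also determine a threshold.

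## 2. Illustration

Take two observations and an even number of goods. Relative to income, half of the goods cost twice as much at the first observation, and the other half cost twice as much at the second. The proof in Crawford and Tian gives $c_1=1/144$.

A violation requires both bundles to lie in both budget sets. That intersection is contained in the budget set defined by the average of the two price vectors, whose volume is a fraction $(8/9)^{K/2}$ of either original. Hence $1-A\le(8/9)^K$. We show below that the exponent $\log(9/8)$, about seventeen times $c_1$, is exact. The main difficulty with more observations is to show that longer cycles cannot do much better than pairs.

## 3. Preliminaries

Throughout, $c$ and $C$ are positive absolute constants that may change between occurrences, and $|S|$ is the volume of $S$.

### 3.1 Revealed preference and Selten's Area

Let $K,T\ge2$, and let $r_1,\dots,r_T\in\mathbb R^K_{++}$ be distinct vectors of prices divided by income. Write
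$$B(r)=\{x\in\mathbb R_+^K:r\cdot x\le1\},\qquad V(r)=|B(r)|=\frac1{K!\prod_kr^k},$$
and put $B_i=B(r_i)$, $V_i=V(r_i)$ and $O_{ij}=|B_i\cap B_j|$.

Draw $y_j$ uniformly from $B_j$, independently across $j$, and set $x_j=y_j/(r_j\cdot y_j)$. The budget shares of $x_j$ are then uniform on the simplex. There is an edge $i\to j$ when $r_i\cdot x_j\le1$, that is, when $y_j$ lies in
$$R_{ij}=\{y\in B_j:r_i\cdot y\le r_j\cdot y\}.$$
Note that $R_{ij}\cup R_{ji}=B_i\cap B_j$. Ties have probability zero.

**Definition (Areas).** The Area $A$ of GARP is the probability that the graph has no directed cycle. The Area $A^W$ of WARP is the probability that it has no cycle of length two.

Let $p_{ij}=|R_{ij}|/V_j$ be the probability of $i\to j$. The pair $i,j$ violates WARP with probability $q_{ij}=p_{ij}p_{ji}$.

### 3.2 Pairs of budgets

Let $\rho^k_{ij}=r_i^k/r_j^k$, and let $\bar\rho_{ij}$ be its mean over goods, the Carli index. For $i\ne j$, say that $i$ *dominates* $j$, written $j\prec i$, if $\bar\rho_{ij}\le1$. If neither dominates the other, they *cross*. Domination need not be transitive.

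**Definition (Exponents).** Put
$$I_{ij}=\sup_{t\ge0}\sum_{k=1}^K\log\bigl(1+t(\rho^k_{ij}-1)\bigr),\qquad J_{ij}=I_{ij}+I_{ji},\qquad J=\min_{i<j}J_{ij}.$$
The supremum is over those $t$ for which the logarithms are defined, and may be infinite.

**Lemma 1 (Edge probabilities).** *For $i\neq j$,*
$$\frac{c\,e^{-I_{ij}}}{\min(K,1+I_{ij})}\le p_{ij}\le e^{-I_{ij}}.$$

*(a) If $j\prec i$, then $V_j<V_i$, $I_{ij}=0$, $p_{ij}\ge1/e$ and $|B_j\setminus B_i|\le V_ie^{-I_{ji}}$.*

*(b) If $i$ and $j$ cross, then $O_{ij}\le V_je^{-I_{ij}}=V_ie^{-I_{ji}}$. In particular, $|R_{ij}|\ge cO_{ij}/K$.*

All proofs are in Appendix A.

## 4. Revealed Preference in High Dimensions

### 4.1 The exact rate

**Theorem 1 (Exact rate for GARP).** *For all $K,T\ge2$ and all prices,*
$$\frac{c\,e^{-J}}{(1+J)^2}\;\le\;1-A\;\le\;C\sum_{i<j}e^{-J_{ij}}.$$
*If every pair crosses, then also $1-A\ge cK^{-4}\min\bigl(1,\sum_{i<j}e^{-J_{ij}}\bigr)$.*

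*Proof.* See Appendix A.2.

When $J$ is finite, the theorem gives
$$-\log(1-A)=J+O\bigl(\log T+\log(1+J)\bigr).$$
Thus, for fixed $T$, the Area tends to one if and only if $J\to\infty$. If $\log T=o(K)$ and $J/K$ has a finite limit, that limit is the exact exponential rate. The last assertion of the theorem shows that the upper bound can be tight for much larger $T$ as well. It applies, for example, whenever the budget sets have equal volumes.

Crawford and Tian assume that $a\le\rho_{ij}^k\le b$ and that every cycle has a Carli index of at least $1+\varepsilon$. The computation in their Lemma 3 then gives $J\ge c_1K$, with their constant $c_1=\varepsilon^2/(4(b-a)^2)$. So under their assumptions Theorem 1 also replaces $C_T$ by $CT^2$ with no loss in the exponent.

### 4.2 WARP and GARP

With very many observations, a sum over pairs can greatly overcount violations, because many budgets may be almost identical. The next result determines the rate in that case too.

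**Theorem 2 (WARP controls GARP).** *For all $K,T\ge2$ and all prices,*
$$1-A^W\;\le\;1-A\;\le\;CK^{11}(1-A^W).$$
*Moreover, $1-A\le CK\sum_{i<j}q_{ij}$.*

*Proof.* See Appendix A.3.

The constants do not depend on $T$. Along any sequence of environments, therefore, GARP loses its content exponentially fast if and only if WARP does, and the two rates agree.

The idea is that three kinds of event can help to close a cycle. A bundle may fall in the overlap of two crossing budgets. It may fall inside a budget that its own budget dominates. Or it may fall in the part of a dominated budget that protrudes from the dominating one. We show that each kind is controlled by the probability of a WARP violation. To avoid overcounting similar budgets, we count only a shortest cycle whose budgets are as large as possible.

One might hope to replace the factor in Theorem 2 by a constant. This is impossible.

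**Theorem 3 (The factor cannot be removed).** *For every sufficiently large $K$ there are $T$ and prices such that*
$$A\le\frac2{\log K}\qquad\text{and}\qquad1-A^W\le\sum_{i<j}q_{ij}\le\frac{(\log K)^2}K.$$

*Proof.* See Appendix A.4.

At these prices almost all behaviour satisfies WARP and almost none satisfies GARP. The factor $K$ in the last inequality of Theorem 2 is thus optimal up to $(\log K)^2$.

## 5. Random Prices

The benchmark simulations of Crawford and Tian use random prices. Let all the $r_i^k$ be independent draws from a fixed non-atomic distribution on $(0,\infty)$. For two independent draws $u,v$, put $h=2\sqrt{uv}/(u+v)$ and
$$\theta=\mathbb Eh^2,\qquad\zeta=\frac{\mathbb E[h^2(1-h^2)]}{\theta},\qquad\Lambda_K=\binom T2\frac{\theta^K}{2\sqrt3\,\pi\zeta K}.$$

**Theorem 4 (Critical number of observations).** *For any sequence $T=T(K)\ge2$, as $K\to\infty$,*
$$A-e^{-\Lambda_K}\to0\ \text{ in probability},\qquad1-\mathbb EA\sim1-e^{-\Lambda_K}.$$

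*Proof.* See Appendix A.5.

The Area therefore falls from one to zero as $T$ passes through the order $\sqrt K\,\theta^{-K/2}$. No truncation or moment condition is needed.

For the $\mathrm{LogN}(0,1)$ benchmark, numerical integration gives $\theta\approx0.726$ and $\zeta\approx0.184$. The critical number of observations is about $2\sqrt K\,(1.173)^K$. The table compares the formula with values reported by Crawford and Tian. It is rough at ten goods and close at twenty or more.

| $K$ | $T$ | $e^{-\Lambda_K}$ | Reported Area |
|---|---|---|---|
| 10 | 20 | 0.68 | 0.77 |
| 20 | 25 | 0.99 | 0.99 |
| 20 | 50 | 0.95 | about 0.95 |
| 24 | 10 | 0.9996 | 0.9996 |

## 6. Concluding Remarks

The rate at which GARP loses its content is set by pairs of budgets. Transitivity can multiply the power of the test by a polynomial in the number of goods, but by no more. With independent prices, maintaining power requires exponentially many observations, at an explicit rate.

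We have not found the best power of $K$ in the comparison of $1-A$ with $1-A^W$. Theorems 2 and 3 place it between 1 and 11.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

We use standard facts about log-concave densities (see Lovász and Vempala, 2007, Section 5). They are preserved by independent sums and have log-concave survival functions. They also put mass at least $1/e$ on each side of the mean, which is Grünbaum's inequality.

Let $r_{ij}(t)=r_j+t(r_i-r_j)$. Whenever $t\geq0$ and this vector is positive, $R_{ij}\subset B(r_{ij}(t))$. The infimum of these volumes is $V_je^{-I_{ij}}$, which proves the upper bound.

With independent standard exponential variables $Y_k$,
$$p_{ij}=\mathbb P\Bigl(\sum_k(\rho_{ij}^k-1)Y_k\le0\Bigr).\tag{1}$$
The concave function defining $I_{ij}$ has derivative $K(\bar\rho_{ij}-1)$ at $0$ and $K(1-\bar\rho_{ji})$ at $1$.

If $j\prec i$, then $I_{ij}=0$, and (1) gives $p_{ij}\ge1/e$. The AM–GM inequality gives $V_j<V_i$, strictly because $r_i\ne r_j$. The supremum defining $I_{ji}$ may be taken over $t\ge1$. For such $t$,
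$$B_j\setminus B_i\subset B(r_{ji}(t)),\tag{2}$$
because $r_{ji}(t)=tr_j-(t-1)r_i$. This proves (a).

If $i$ and $j$ cross, the maximiser $t$ lies in $(0,1)$. Then $r_{ij}(t)=r_{ji}(1-t)$ is optimal in both directions, and its budget set contains $B_i\cap B_j$. This proves the first part of (b). The second part follows from the lower bound on $p_{ij}$, which we now prove.

We may assume $0<I_{ij}<\infty$. Let $t>0$ be the maximiser and put $\beta_k=1/(1+t(\rho_{ij}^k-1))$. The first-order condition is $\sum_k\beta_k=K$. Rescaling $Y_k$ by $\beta_k$ in (1) gives
$$p_{ij}=e^{-I_{ij}}\,\mathbb E[e^Z;Z\le0],\qquad Z=\sum_k(1-\beta_k)Y_k.$$
Here $Z$ has mean zero and variance $\sigma^2=\sum_k(1-\beta_k)^2\le K^2$. Also
$$I_{ij}=\sum_k(\beta_k-1-\log\beta_k)\ge c\sum_k\min\bigl(|\beta_k-1|,|\beta_k-1|^2\bigr),$$
so $\sigma\le C(1+I_{ij})$.

The survival function of $Z$ lies in $[1/e,1-1/e]$ at $0$. By Chebyshev's inequality it is at least $8/9$ at $-3\sigma$. Log-concavity between these two points gives $\mathbb P(-1\le Z\le0)\ge c\min(1,1/\sigma)$, and the lower bound follows. ∎

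### A.2 Proof of Theorem 1

We introduce three quantities and show that they control the Area. Write $l\succeq j$ if $l=j$ or $j\prec l$.

Consider arrays with $0\le u_{ij}\le O_{ij}$ that vanish unless $i$ and $j$ cross. Call $u$ *$n$-admissible* if, whenever $u_{ij}>0$,
$$\sum_{l\succeq j}\frac{u_{il}}{V_l}\le n\qquad\text{and}\qquad\sum_{l\succeq i}\frac{u_{lj}}{V_l}\le n.$$
Put $\|u\|^2=\sum_{i,j}u_{ij}^2/(V_iV_j)$, and let $\Psi$ be its maximum over the compact set of 1-admissible arrays. By scaling, an $n$-admissible array with $n\ge1$ has $\|u\|^2\le n^2\Psi$. Finally, put
$$F_i=\bigcup_{j\prec i}B_j\setminus B_i,\qquad U_i=\bigcup_{j\prec i}R_{ji},\qquad\Phi=\sum_i\frac{|F_i|}{V_i},\qquad\Gamma=\sum_i\frac{|U_i|}{V_i}.$$

**Lemma 2 (Overlaps).** *Let $n\ge1$, let $S_j\subset B_j$ be measurable, and put $\pi_j=|S_j|/V_j$. Suppose that $\sum_{l\succeq j}\pi_l\le n$ whenever $\pi_j>0$. Then $g=\sum_j\pi_j\mathbf 1_{S_j}$ and $X=\sum_j|S_j|^2/V_j$ satisfy*
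$$\int g^2\le n(2+\sqrt\Psi)X,\qquad X\le n(2+\sqrt\Psi)\Bigl|\bigcup_jS_j\Bigr|.$$

*Proof.* Expand $\int g^2=\sum_{j,l}\pi_j\pi_l|S_j\cap S_l|$. The terms with $l\succeq j$ or $j\succeq l$ total at most $2nX$. On crossing pairs the array $|S_j\cap S_l|$ is $n$-admissible. Since $\sum_j\pi_j^2V_j=X$, Cauchy–Schwarz bounds the remaining terms by $n\sqrt\Psi X$. The second claim follows from $X^2=(\int g)^2\le|\bigcup_jS_j|\int g^2$. ∎

**Lemma 3 (Lower bounds).** *We have $1-A^W\ge c\min(1,\Gamma)$ and $1-A^W\ge cK^{-2}\min(1,\Psi)$.*

*Proof.* Reveal the $y_i$ in decreasing order of $V_i$, and stop when $y_i\in U_i$. We stop with probability at least $1-e^{-\Gamma}$. At that point $j\to i$ for some $j\prec i$, and $y_j$ is still unrevealed. So $i\to j$ with conditional probability at least $1/e$. This proves the first bound.

For the second, assume $\Psi>0$ and take a maximising array $u$. By averaging over partitions, we can split the observations into two sets so that the entries from the first set to the second carry at least $\Psi/4$. For these entries put $s_{ij}=s_{ji}=\gamma u_{ij}$, where $\gamma=c/K\le1$. Set all other $s_{ij}$ to zero.

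By Lemma 1(b), we can choose $S_{ij}\subset R_{ij}$ of volume $s_{ij}$. Let $Z$ count the pairs $i<j$ with $y_j\in S_{ij}$ and $y_i\in S_{ji}$. Each such pair violates WARP, and $\gamma^2\Psi/4\le\mathbb EZ\le\Psi$.

For fixed $j$, the sets $S_{ij}\subset B_i$ satisfy the hypothesis of Lemma 2 with $n=1$. The terms of $\mathbb EZ^2$ from distinct pairs sharing $j$ therefore total at most
$$\frac1{V_j}\sum_{i,l}\frac{s_{ij}}{V_i}\frac{s_{lj}}{V_l}|S_{ij}\cap S_{lj}|\le(2+\sqrt\Psi)\sum_i\frac{s_{ij}^2}{V_iV_j}.$$
Disjoint pairs are independent, so $\mathbb EZ^2\le(5+2\sqrt\Psi+\mathbb EZ)\,\mathbb EZ$. Now apply $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. ∎

**Lemma 4 (Upper bound).** *We have $1-A\le C(\Psi+\Phi+\Gamma)$.*

*Proof.* Put $\delta=\Psi+\Phi+\Gamma$. We may assume that $\delta$ is below a small absolute constant.

*Step 1: making domination transitive.* Let $\lhd$ be the transitive closure of $\prec$. It is a strict partial order, since volumes increase along it. Put $D_i=\bigcup_{j\unlhd i}B_j$, so that $j\lhd i$ implies $D_j\subset D_i$. Call an edge $j\to i$ *upward* if $j\lhd i$. We claim that
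$$\sum_i\frac{|D_i\setminus B_i|}{V_i}\le C\delta,\qquad\mathbb P(\text{some edge is upward})\le C\delta.\tag{3}$$

Let $M_i$ consist of the $\lhd$-maximal elements of
$$\{l:\ l\not\prec i,\ \text{and }l\prec j\prec i\text{ for some }j\}.$$
These cross each other and cross $i$. Every $m\lhd i$ satisfies either $m\prec i$ or $m\unlhd l$ for some $l\in M_i$. To see this, take a chain from $m$ to $i$ and consider its last element before $i$ that $i$ does not dominate.

If $l\in M_i$ and $l\prec j\prec i$, then $|B_l\cap(B_i\cup F_i)|\ge O_{jl}\ge V_l/e$. So either $|B_l\cap F_i|\ge V_l/6$ or $O_{il}\ge V_l/6$. By Lemma 2 with $S_l=B_l\cap F_i$, the $l\in M_i$ of the first kind have total volume at most $C|F_i|$.

For those of the second kind put $u_{il}=V_l/6$, and set all other entries to zero. The first admissibility condition holds because the members of $M_i$ cross each other. For the second, suppose that $\sum_iu_{il}/V_i>1$ for some $l$. Each term is at most $1/6$, so part of this column has sum in $(5/6,1]$. That part alone is a 1-admissible array with squared norm above $5/36$, contradicting the smallness of $\Psi$.

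Hence $u$ is 1-admissible, and the sum of $V_l/V_i$ over entries of the second kind is at most $36\Psi$. Combining the two kinds,
$$\sum_i\sum_{l\in M_i}\frac{V_l}{V_i}\le C\delta.$$
Since $D_i\setminus B_i\subset F_i\cup\bigcup_{l\in M_i}D_l$, induction on volume gives $|D_i|\le2V_i$, and the first part of (3) follows. An upward edge into $i$ requires $y_i\in U_i\cup\bigcup_{l\in M_i}D_l$, which gives the second part.

*Step 2: an extremal cycle.* Write $i\perp j$ if $i$ and $j$ are distinct and $\lhd$-incomparable. Such pairs cross. Define a *link* $i\rightsquigarrow j$ to mean that $i\perp j$ and $y_j\in D_i$.

Suppose there is a cycle of edges, none of them upward. From any of its vertices $a$, follow it to the first vertex $f$ for which $f\unlhd a$ fails. Such a vertex exists because the edge into $a$ is not upward. The predecessor $b$ of $f$ satisfies $b\unlhd a$, so $y_f\in D_a$. We cannot have $a\lhd f$, since $b\to f$ would then be upward. Thus $a\rightsquigarrow f$. Every vertex of the cycle has a link to another, so there is a cycle of links.

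Among the shortest cycles of links, choose one, $(a_1,\dots,a_L)$, of greatest total volume. Call it *extremal*. With indices read cyclically, it has three properties:

1. Its vertices are pairwise incomparable.
2. We have $y_{a_{t+1}}\notin D_{a_s}$ for $s\ne t,t+1$.
3. There is no $l\rhd a_{t+1}$ with $a_t\rightsquigarrow l$.

To prove these, note that if $a\rightsquigarrow b$ and $a\unlhd a'$, then $a'\rightsquigarrow b$ or $b\unlhd a'$.

If $a_s\lhd a_t$, move forward from $a_s$ to the first $a_u$ for which $a_u\unlhd a_t$ fails. This happens no later than $a_{t-1}$. The link $a_t\rightsquigarrow a_u$ then shortens the cycle, which proves property 1. Given property 1, a failure of property 2 would be a chord. If property 3 fails, the same forward search from $a_{t+1}$ gives a cycle $(l,a_u,\dots,a_t)$. It is either shorter, or of equal length and greater volume.

*Step 3: a sum of squares.* For $i\perp j$ and measurable $G\subset D_i$, put
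$$\pi_{ij}(G)=\frac{|G\cap B_j|}{V_j},\qquad P_{ij}(G)=\sum_{l\rhd j,\ l\perp i}\pi_{il}(G).$$
We omit the argument when $G=D_i$. Define
$$Q_{ij}=\pi_{ji}+P_{ji},\qquad w_{ij}(G)=\sqrt{V_j/V_i}\;\pi_{ij}(G)\,e^{-(P_{ij}(G)+Q_{ij})/2},$$
with $w_{ij}(G)=0$ unless $i\perp j$. Let $\alpha_i^2=\sup_G\sum_jw_{ij}(G)^2$. We claim that
$$\sum_i\alpha_i^2\le C\delta.\tag{4}$$

Fix sets $G_i\subset D_i$ and an integer $n\ge1$. Restrict attention to the pairs $i\perp j$ with $P_{ij}(G_i)+Q_{ij}\le n$. On these pairs the array $|G_i\cap B_i\cap B_j|$ is $(n+1)$-admissible, since its two sums are at most $1+P_{ij}(G_i)$ and $Q_{ij}$. For each $i$, the sets $(G_i\setminus B_i)\cap B_j$ satisfy the hypothesis of Lemma 2 with $n+1$. Summing over these pairs and using (3),
$$\sum\frac{V_j}{V_i}\pi_{ij}(G_i)^2\le2(n+1)^2\Psi+6(n+1)\sum_i\frac{|D_i\setminus B_i|}{V_i}\le Cn^2\delta.$$
Multiplying by $e^{1-n}$ and summing over $n$ proves (4).

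*Step 4: cycles of two links.* Suppose $(i,j)$ is extremal. Property 3 forbids two collections of links, with total probabilities $P_{ij}$ and $P_{ji}$. They point to disjoint sets of observations, which exclude $i$ and $j$. By independence and (4),
$$\mathbb P(\text{a cycle of two links})\le\sum_{i\perp j}\pi_{ij}\pi_{ji}e^{-P_{ij}-P_{ji}}\le e\sum_{i,j}w_{ij}w_{ji}\le C\delta.\tag{5}$$

Call a link $i\rightsquigarrow j$ *heavy* if $Q_{ij}>1$. Here $Q_{ij}$ is the sum of $\mathbb P(j\rightsquigarrow l)$ over $l\unrhd i$ with $l\perp j$. When $i\rightsquigarrow j$, each such $l$ also satisfies $l\rightsquigarrow j$.

Colour the observations red or blue by independent fair coins. Given that a heavy link exists, with probability at least $1/4$ there is one whose head $j$ is red and whose blue terms in $Q_{ij}$ total at least $1/2$. This event depends only on the colours and the red points. Conditional on these, the blue points complete a cycle of two links with probability at least $1-e^{-1/2}$. So (5) gives
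$$\mathbb P(\text{some link is heavy})\le C\delta.\tag{6}$$

*Step 5: longer cycles.* Fix pairwise incomparable $a_1,\dots,a_L$ with $L\ge3$ and $Q_{a_ta_{t+1}}\le1$ for all $t$. Put
$$G_t=D_{a_t}\setminus\bigcup_{s<t}D_{a_s}\quad(t<L),\qquad G_L=D_{a_L}.$$
If this sequence is extremal, property 2 gives $y_{a_{t+1}}\in G_t$ for every $t$. By property 3, the event
$$N_t=\{y_l\notin G_t\text{ for all }l\rhd a_{t+1}\text{ with }l\perp a_t\}$$
also occurs for every $t$. The $N_t$ involve only observations outside the sequence.

Write $P_t=P_{a_ta_{t+1}}(G_t)$. The sets $G_1,\dots,G_{L-1}$ are disjoint, so $\mathbb P(\bigcap_{t<L}N_t)\le\exp(-\sum_{t<L}P_t)$. Also $\mathbb P(N_L)\le e^{-P_L}$. The probability of all the $N_t$ is at most the geometric mean of these two bounds. Volume ratios cancel around a cycle, so the sequence is extremal with probability at most
$$e^{L/2}\prod_{t=1}^Lw_{a_ta_{t+1}}(G_t).$$

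Let $\chi_j^2=\sum_iw_{ij}^2$, so that $\sum_j\chi_j^2\le C\delta$ by (4). For $t<L$, the set $G_t$ depends only on $a_1,\dots,a_t$. We may therefore sum over $a_L,a_{L-1},\dots,a_2$ in turn by Cauchy–Schwarz. The first sum gives at most $\alpha_{a_{L-1}}\chi_{a_1}$, and each later sum contributes a factor $\|\alpha\|_2$. The total over all sequences is at most
$$e^{L/2}\|\alpha\|_2^{L-2}\sum_{a_1}\alpha_{a_1}\chi_{a_1}\le(C\delta)^{L/2}.$$
Summing over $L\ge3$ and adding (3), (5) and (6) proves the lemma. ∎

*Proof of Theorem 1.* The first lower bound follows from $1-A\ge\max q_{ij}$ and Lemma 1. That lemma also gives
$$\Psi\le2\sum_{i<j\text{ crossing}}\frac{O_{ij}^2}{V_iV_j}\le2\sum_{i<j}e^{-J_{ij}},\qquad\max(\Phi,\Gamma)\le\sum_{j\prec i}e^{-I_{ji}}\le\sum_{i<j}e^{-J_{ij}}.\tag{7}$$
Lemma 4 now gives the upper bound.

If all pairs cross, the array $(O_{ij})_{i\neq j}$ is 1-admissible. Hence $\Psi\ge\sum_{i<j}q_{ij}\ge cK^{-2}\sum_{i<j}e^{-J_{ij}}$, and Lemma 3 gives the last assertion. ∎

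### A.3 Proof of Theorem 2

It remains to control the protruding sets $F_i$ by the sets $U_i$, which generate WARP violations.

**Lemma 5 (Protrusions).** *If $\Psi\le1$, then $|F_i|\le CK^{11}|U_i|$ for every $i$.*

*Proof.* Fix $i$, and consider those $j\prec i$ with $B_j\not\subset B_i$. For each of them, $I_{ji}$ is attained at some $t_j\ge1$.

If $t_j>K$, positivity of $r_{ji}(t_j)$ gives $r_j\ge(1-1/K)r_i$. Hence $(1-1/K)(B_j\setminus B_i)\subset R_{ji}$. Together these $j$ contribute at most $(1-1/K)^{-K}|U_i|\le4|U_i|$.

For each remaining $j$, round $t_j$ down to a power $t\in[1,K]$ of $1+1/K$. Put $\tilde r_j=r_{ji}(t)$, with budget set $\tilde B_j$ and volume $\tilde V_j$. We have
$$(t/t_j)\,r_{ji}(t_j)\le\tilde r_j\le tr_j.$$
Moreover, $V(r_{ji}(\cdot))$ is non-increasing on $[1,t_j]$. With Lemma 1, these facts give
$$R_{ji}\subset\tilde B_j,\qquad\tilde V_j\le CK|R_{ji}|,\qquad K^{-K}V_j\le\tilde V_j\le V_j.\tag{8}$$

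Let $\eta=c_0K^{-4}$, with $c_0$ a small absolute constant. Sort these $j$ into classes according to $t$, $\lfloor\log\tilde V_j\rfloor$ and $\lfloor\eta^{-1}\log V_j\rfloor$. Fix a class, choose a maximal pairwise crossing subfamily $M$, and put $\Sigma=\sum_{j\in M}\tilde V_j$.

*The class contributes at most $e\Sigma$ to $|F_i|$.* Every $l$ in the class outside $M$ dominates, or is dominated by, some $j\in M$. In the direction in which their price ratios have mean at most one,
$$\sum_k(\rho^k-1-\log\rho^k)\le-\sum_k\log\rho^k\le\eta.$$
Thus $|\log\rho^k|\le C\sqrt\eta$ for every $k$, and so $r_j\le(1+K^{-2})r_l$. For $x\in B_l\setminus B_i$,
$$\tilde r_j\cdot x\le t(1+K^{-2})-(t-1)\le1+1/K.$$
Together with (2), this shows that the sets $(1+1/K)\tilde B_j$, $j\in M$, cover the contribution of the class.

*The sets $\tilde B_j$, $j\in M$, overlap little.* For distinct $j,l\in M$, Lemma 1 and its proof give $\lambda\in(0,1)$ with
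$$V(\lambda r_j+(1-\lambda)r_l)\le CKO_{jl}.$$
Subtracting a common non-negative number from two positive numbers, while keeping them positive, cannot increase the ratio of their weighted geometric mean to their weighted arithmetic mean. Indeed, the derivative of the logarithm of that ratio is non-positive by the AM–HM inequality. Apply this to each good, noting that $\tilde r_j$ and $\tilde r_l$ have the same $t$:
$$\frac{|\tilde B_j\cap\tilde B_l|}{\tilde V_j^\lambda\tilde V_l^{1-\lambda}}\le\frac{V(\lambda\tilde r_j+(1-\lambda)\tilde r_l)}{\tilde V_j^\lambda\tilde V_l^{1-\lambda}}\le\frac{V(\lambda r_j+(1-\lambda)r_l)}{V_j^\lambda V_l^{1-\lambda}}.$$
Within a class, the $V_j$ agree up to a constant factor, and so do the $\tilde V_j$. The array $O_{jl}$ on distinct $j,l\in M$ is 1-admissible. Cauchy–Schwarz therefore gives
$$\sum_{j,l\in M}|\tilde B_j\cap\tilde B_l|\le(1+CK\sqrt\Psi)\Sigma\le CK\Sigma.\tag{9}$$

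*Summing over classes.* For a small absolute constant $c'$, let
$$R'_j=\{x\in R_{ji}:\tilde r_j^kx^k\ge c'K^{-3}\text{ for all }k\}.$$
Under the uniform distribution on $\tilde B_j$, each $\tilde r_j^kx^k$ has density at most $K$. The restriction thus removes volume at most $c'\tilde V_j/K$, so $|R'_j|\ge c\tilde V_j/K$ by (8). By (9) and Cauchy–Schwarz,
$$\Bigl|\bigcup_{j\in M}R_j'\Bigr|\ge\frac{(c\Sigma/K)^2}{CK\Sigma}\ge cK^{-3}\Sigma.$$

If $x\in R'_j$, then $c'K^{-3}\le\tilde r_j^kx^k\le1$ for all $k$. This confines $\log\tilde V_j$ to an interval of length $CK\log K$ determined by $x$. By (8), the same is true of $\log V_j$. There are at most $CK\log K$ values of $t$. So $x$ lies in the unions belonging to at most
$$C(K\log K)^3/\eta\le CK^8$$
classes. All these unions lie in $U_i$. Hence the sum of $\Sigma$ over classes is at most $CK^{11}|U_i|$. ∎

*Proof of Theorem 2.* The first inequality is immediate. For the second, we may assume that $1-A^W$ is below a small constant times $K^{-2}$. Lemma 3 then gives
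$$\Psi\le CK^2(1-A^W)\le1,\qquad\Gamma\le C(1-A^W).$$
Lemma 5 gives $\Phi\le CK^{11}\Gamma$, and Lemma 4 completes the comparison.

For the last assertion, consider a crossing pair. One of $|R_{ij}|$ and $|R_{ji}|$ is at least $O_{ij}/2$, and the other is at least $cO_{ij}/K$. So $O_{ij}^2/(V_iV_j)\le CKq_{ij}$. If instead $j\prec i$, Lemma 1 gives $e^{-I_{ji}}\le CKp_{ji}\le CKq_{ij}$. Insert these bounds in (7) and apply Lemma 4. ∎

### A.4 Proof of Theorem 3

Fix a large $K$ and let $L=\lceil\log K\rceil$. We construct $L$ types of budget, indexed cyclically by $1,\dots,L$, and then replicate them. Limits are taken as a parameter $M$ tends to infinity.

At type $j$ every good costs $M^j$, except that good $k\le L$ is discounted by a factor $d_k$ at types $k$ and $k+1$. Put
$$N_j=\frac1{K!\prod_k\max(r_j^k,r_{j+1}^k)}.$$
When the $d_k$ are small, $N_j=M^{-e_j}/(K!\,d_j)$, where $0\le e_j\le KL$ does not depend on them. For any constants $\nu_j>0$, we can therefore choose $d_j=O(M^{-3KL})$ so that $N_j=\nu_jM^{3KL}$. Non-adjacent types share no discounted good, so their overlap has volume at most one.

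For $j<L$, the ratio $r_j^k/r_{j+1}^k$ tends to infinity for exactly one good and to zero for all others. For the pair $(L,1)$, the ratio $r_L^k/r_1^k$ tends to zero for exactly one good and to infinity for all others. When just one ratio $\rho_{ij}^{k_0}$ is below one, (1) gives
$$p_{ij}=\prod_{k\ne k_0}\frac{1-\rho_{ij}^{k_0}}{\rho_{ij}^k-\rho_{ij}^{k_0}},\qquad p_{ji}=1-\prod_{k\ne k_0}\Bigl(1+\frac{1-\rho_{ji}^k}{\rho_{ji}^{k_0}-1}\Bigr)^{-1}.$$
All edge probabilities between adjacent types thus tend to zero, and
$$|R_{j,j+1}|\sim(K-1)N_j,\qquad|R_{j+1,j}|\sim N_j\qquad(j<L),$$
$$|R_{L,1}|\sim N_L,\qquad|R_{1,L}|\sim(K-1)N_L.$$
It follows that $\prod_jp_{j+1,j}/p_{j-1,j}\to\gamma^L$, where $\gamma=(K-1)^{-1+2/L}\le e^2/(K-1)$. Choose the successive ratios of the $\nu_j$ so that each factor tends to $\gamma$. The product identity makes these $L$ requirements consistent.

Let $s=2\log L$, and take $n_j=\lceil s/p_{j-1,j}\rceil$ copies of type $j$. Then
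$$n_jp_{j-1,j}\to s,\qquad n_jp_{j+1,j}\to s\gamma,\qquad n_jp_{lj}\to0\ \text{ for non-adjacent }l.$$
With probability at least $1-Le^{-s}-o(1)$, every type $j$ has a copy whose bundle is affordable at type $j-1$. These copies form a cycle. Meanwhile, the sum of $q$ over pairs of different types tends to $Ls^2\gamma$, which is $o((\log K)^2/K)$ as $K$ grows.

Fix $M$ large, and multiply the prices of the copies by distinct scalars sufficiently close to one. Copies of one type are then strictly nested, so they have $q=0$. The probabilities involving different types change arbitrarily little. Since $Le^{-s}=1/L$, both stated bounds hold for large $K$. ∎

### A.5 Proof of Theorem 4

Constants in this proof may depend on the price distribution.

*One pair.* Put $X_j^k=Y_j^k/r_j^k$, with independent standard exponential $Y_j^k$. Observations 1 and 2 violate WARP when both
$$S=(r_1-r_2)\cdot X_2\qquad\text{and}\qquad S'=(r_2-r_1)\cdot X_1$$
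are non-positive. Define a probability measure $\mathbb Q$ by the density $\theta^{-K}e^{-(S+S')/2}$.

Under $\mathbb Q$ the goods remain independent. Each price pair $(u,v)$ is reweighted by $h^2/\theta$. Given this pair, both quantities are exponential with rate $(u+v)/2$. Each good therefore adds $2\xi(Y,-Y')$ to $(S,S')$, where $\xi=(u-v)/(u+v)$ and $Y,Y'$ are independent standard exponentials.

The variable $\xi$ is symmetric and non-zero, with $\mathbb E_{\mathbb Q}\xi^2=\zeta$. So the summand has a density, mean zero, variances $8\zeta$ and covariance $-4\zeta$. Its covariance determinant is $48\zeta^2$.

For sums of independent copies of a centred non-lattice planar vector with finite non-singular covariance, Stone's (1965) theorem applies. It says that the probability of a translate of a fixed square equals its Gaussian approximation up to $o(1/K)$, uniformly in the translation. Partitioning the negative quadrant into small squares gives
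$$\mathbb Eq_{12}=\theta^K\,\mathbb E_{\mathbb Q}\bigl[e^{(S+S')/2};\,S,S'\le0\bigr]\sim\frac{4\theta^K}{2\pi K\sqrt{48}\,\zeta}.$$
Thus $\Lambda=\sum_{i<j}q_{ij}$ satisfies $\mathbb E\Lambda\sim\Lambda_K$.

*Several pairs.* Put $H_{ij}=\prod_kh(r_i^k,r_j^k)$. Comparison with the average budget gives $O_{ij}\le H_{ij}\sqrt{V_iV_j}$. Given prices, a cycle therefore has probability at most the product of the $H$'s along it. For distinct $i,j,l$, the pairs $i,j$ and $l,j$ both violate WARP with probability at most
$$\frac{O_{ij}O_{lj}O_{il}}{V_iV_lV_j}\le H_{ij}H_{jl}H_{il}.$$

The unit vectors $\psi_u(x)=\sqrt{2u}\,e^{-ux}$ in $L^2(0,\infty)$ satisfy $\langle\psi_u,\psi_v\rangle=h(u,v)$. The positive operator $\mathcal M=\mathbb E[\psi_u\otimes\psi_u]$ has trace one, and $\operatorname{tr}\mathcal M^2=\theta<1$. It therefore has rank at least two, and its largest eigenvalue satisfies $\kappa<\sqrt\theta$. Hence
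$$\mathbb E[H_{12}H_{23}\cdots H_{L1}]=(\operatorname{tr}\mathcal M^L)^K\le(\theta\kappa^{L-2})^K.$$
Since $q_{ij}\le H_{ij}^2$ and $\mathbb E_vh(u,v)^2=\langle\psi_u,\mathcal M\psi_u\rangle\le\kappa$, we also have
$$\mathbb E[q_{12}q_{13}]\le(\theta\kappa)^K,\qquad\mathbb Eq_{12}^2\le(\mathbb Eh^4)^K,\qquad\mathbb Eh^4<\theta.$$

Suppose first that $\Lambda_K$ is bounded. Then $T\kappa^K$ is exponentially small. The expected number of cycles of length at least three is at most
$$T^2\theta^K\sum_{L\ge3}(T\kappa^K)^{L-2}=o(\Lambda_K).$$

Given prices, the violation at a pair is independent of all pairs disjoint from it. The Chen–Stein bound of Arratia, Goldstein and Gordon (1989, Theorem 1) gives $|A^W-e^{-\Lambda}|\le b_1+b_2$. Here $b_1$ sums products of violation probabilities over intersecting pairs, including equal ones. The term $b_2$ sums joint violation probabilities over distinct intersecting pairs. By the estimates above,
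$$\mathbb E(b_1+b_2)\le CT^2(\mathbb Eh^4)^K+CT^3(\theta\kappa)^K=o(\Lambda_K).$$
Also $\operatorname{Var}\Lambda\le\mathbb Eb_1$. Consequently $\mathbb E|A-e^{-\Lambda}|=o(\Lambda_K)$ and
$$|\mathbb Ee^{-\Lambda}-e^{-\mathbb E\Lambda}|\le\operatorname{Var}\Lambda=o(\Lambda_K).$$
Both assertions follow in this case.

If $\Lambda_K\to\infty$, discard observations until the corresponding quantity tends to a given constant $\lambda$. This can only raise the Area, so $\limsup\mathbb EA\le e^{-\lambda}$ for every $\lambda$. Both assertions again follow. The general case follows by passing to subsequences. ∎
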